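# A Bragg-locked meron crystal as the ground state of a spin-orbit coupled spin-1 condensate in a sinusoidal magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown skyrmion textures in a Rashba spin-1 condensate subjected to crossed sinusoidal in-plane magnetic fields. We determine the weak-field ground state of this model analytically, without an ansatz. At the simulated spin-orbit coupling, the Rashba ring passes through the corners of the magnetic Brillouin zone. In a wedge of parameters around this resonance, we prove that the ground state is unique and exactly periodic, uniformly in the system size. It is a checkerboard of merons with charges exactly $\pm\frac12$, separated by polar cores, and its leading-order texture has a closed form. The same texture emerges in a wide harmonic trap. For arbitrary spin-orbit coupling we obtain the leading-order phase diagram, including incommensurate meron crystals and the sharp threshold field. An explicit inequality establishes staggered out-of-plane order in the bulk at the field strength of the simulations.

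## I. Introduction

Rashba spin-orbit coupling (SOC) gives a Bose-Einstein condensate (BEC) a degenerate ring of single-particle minima, and weak perturbations decide how this ring is occupied. Contact interactions alone favor plane waves or stripes in a uniform spin-1 gas [1]. Traps can stabilize square lattices of four plane waves [2,3], and meron lattices have been found after rapid quenches [4].

Inhomogeneous Zeeman fields offer further control. Field gradients [5] and spin-dependent lattices [6] produce vortex and meron arrays in two-component gases. Saboo, Halder, Das and Majumder [7] considered a spin-1 BEC in crossed sinusoidal in-plane fields. Their imaginary-time simulations showed skyrmion and anti-skyrmion textures for four field configurations, and a later study treated a one-dimensional field [8]. These numerical works give neither a formula for the texture nor a criterion for its appearance. They also do not establish that the computed states are global minima.

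In this work we settle these questions at weak field. The limiting spinor belongs to the square-lattice family of Xu *et al.* [2], and a texture of the same type, with charges $\pm\frac12$, is known for surface plasmons [9]. Our contribution is to prove that the field selects this state among all competitors, to find when it does so, and to show that periodicity and charge quantization are exact at nonzero field.

Section II introduces the model. Section III states and discusses the results, and Sec. IV concludes. The proofs are in Appendices A–C.

## II. Model

We use the dimensionless Gross-Pitaevskii (GP) equations (3)–(5) of Ref. [7], with SOC strength $\gamma$ and field $B_0(\sin x,\sin y)$. Up to a constant, their energy is

$$E=\int\Big[\psi^\dagger(K+\mathbf B\cdot\mathbf f+V)\psi+\frac{c_0}{2}n^2+\frac{c_2}{2}|\mathbf F|^2\Big]d\mathbf r,\tag{1}$$

$$K=\frac{p^2+\kappa^2}{2}+\kappa(f_xp_y-f_yp_x),\qquad \kappa=\sqrt2\gamma,\qquad \mathbf B=\sqrt2B_0(\sin x,-\sin y,0).$$

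Here $n=|\psi|^2$, $\mathbf F=\psi^\dagger\mathbf f\psi$, and $\mathbf f$ are the standard spin-1 matrices. The factors $\sqrt2$ arise because those GP equations omit the $1/\sqrt2$ in the matrix elements of $f_x$ and $f_y$. The magnetization is unconstrained.

Except in the trap result, we set $V=0$ on a periodic square of side $\ell\in4\pi\mathbb N$. Brackets denote spatial averages. For mean density $\bar n$ we put $g_i=c_i\bar n$ and rescale to $\langle n\rangle=1$. Ground states minimize

$$\mathcal E[\psi]=\langle\psi^\dagger(K+\mathbf B\cdot\mathbf f)\psi\rangle+\frac{g_0}{2}\langle(n-1)^2\rangle+\frac{g_2}{2}\langle|\mathbf F|^2\rangle .\tag{2}$$

With $\mathbf s=\mathbf F/|\mathbf F|$, the topological charge of a region is

$$Q=\frac1{4\pi}\int\mathbf s\cdot(\partial_x\mathbf s\times\partial_y\mathbf s)\,d\mathbf r .$$

We mostly use Cartesian components $\psi=(\psi_\perp,\psi_z)$, with $\psi_{\pm1}=\mp(\psi_x\mp i\psi_y)/\sqrt2$ and $\psi_0=\psi_z$. Then $(\mathbf A\cdot\mathbf f)\psi=i\mathbf A\times\psi$ and $\mathbf F=2\,\mathrm{Re}\,\psi\times\mathrm{Im}\,\psi$. The SOC term maps $\psi$ to $\kappa(-\nabla\psi_z,\nabla\cdot\psi_\perp)$, so

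$$\langle\psi^\dagger K\psi\rangle=\tfrac12\langle|D|^2\rangle,\qquad D=\big(\nabla\psi_z-\kappa\psi_\perp,\ \nabla\cdot\psi_\perp+\kappa\psi_z,\ \partial_x\psi_y-\partial_y\psi_x\big)\in\mathbb C^4 .\tag{3}$$

The lowest branch of $K$ has energy $(|\mathbf k|-\kappa)^2/2$ and spinor $\zeta_{\mathbf k}=(\hat z+i\hat{\mathbf k})/\sqrt2$. The other two branches lie at or above $\kappa^2/2$.

## III. Results and Discussions

### A. Uniform-density states on the Rashba ring

At weak field, the kinetic energy forces $D\approx0$ and the repulsion forces $n\approx1$. For $|\mathbf k|=\kappa$, define the real unit vector field

$$\mathbf d_{\mathbf k,\alpha}=\hat z\cos(\mathbf k\cdot\mathbf r+\alpha)-\hat{\mathbf k}\sin(\mathbf k\cdot\mathbf r+\alpha).$$

**Lemma 1.** *If $D=0$ and $n=1$ on $\mathbb R^2$, then up to a constant phase*

$$\psi=\cos\eta\;\mathbf d_{\mathbf k,\alpha}+i\sin\eta\;\mathbf d_{\mathbf k',\alpha'} .\tag{4}$$

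The spin density of (4) is $t\,\mathbf d\times\mathbf d'$, with $t=\sin2\eta$. For $\mathbf k'=\pm\mathbf k$ the state can be written with $\mathbf k'=\mathbf k$ and $\mathbf F$ is constant. These are the plane waves and stripes.

Otherwise, choose axes with $\mathbf k,\mathbf k'=\kappa(\cos\theta,\pm\sin\theta)$, and set $X,Y=(\mathbf k\pm\mathbf k')\cdot\mathbf r+\alpha\pm\alpha'$. Direct multiplication gives

$$\mathbf d\times\mathbf d'=\big(-\sin\theta\sin X,\ \cos\theta\sin Y,\ \sin\theta\cos\theta\,(\cos X-\cos Y)\big),\tag{5}$$

$$u:=\langle|\mathbf d\times\mathbf d'|^2\rangle=\tfrac12+\sin^2\theta\cos^2\theta\le\tfrac34 .$$

The field couples to this state only if $\mathbf k+\mathbf k'$ or $\mathbf k-\mathbf k'$ is a wave vector of $\mathbf B$. Both are at once precisely when $\kappa=\kappa_0:=1/\sqrt2$, with momenta at the zone corners $(\pm\frac12,\pm\frac12)$. **This double Bragg resonance occurs at $\gamma=\frac12$, the value used in Ref. [7].** The optimal state is then $\psi^\circ=(\sqrt2\nabla\varphi,\varphi)$, with components

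$$\psi^\circ_{1}=-i\cos\tfrac x2\sin\tfrac y2,\qquad \psi^\circ_0=\varphi=\cos\tfrac x2\cos\tfrac y2+i\sin\tfrac x2\sin\tfrac y2,\qquad \psi^\circ_{-1}=-\sin\tfrac x2\cos\tfrac y2 .\tag{6}$$

It is (4) with $\theta=\eta=\pi/4$ and $\alpha=\alpha'=0$, up to a phase. Its spin density is

$$\mathbf F^\circ=\Big(-\frac{\sin x}{\sqrt2},\ \frac{\sin y}{\sqrt2},\ \frac{\cos x-\cos y}{2}\Big).\tag{7}$$

### B. The ground state near resonance

**Theorem 1.** *Fix $g_0>0$ and $0<\delta<1$. There is $B_*>0$, independent of $\ell$, with the following property. Suppose $0<B_0<B_*$ and*

$$(2\gamma-1)^2+\max\{\tfrac34g_2,\,-\tfrac54g_2\}\le(1-\delta)B_0 .\tag{8}$$

*Then the ground state $\psi^*$ is unique up to a constant phase, and it is the same function for every $\ell$. Moreover:*

*(a) It changes sign under a shift by $2\pi$ in $x$ or $y$. For a suitable phase, $\|\psi^*-\psi^\circ\|_{C^2}=O(B_0)$. Its energy is*

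$$\mathcal E[\psi^*]=\tfrac14(2\gamma-1)^2-B_0+\tfrac38g_2+O(B_0^2).$$

*(b) Every normalized $\psi$ satisfies*

$$\mathcal E[\psi]-\mathcal E[\psi^*]\ge\frac{\delta B_0}{20}\langle|\mathbf F-\mathbf F^*|^2\rangle+\frac{g_0}{4}\langle(n-n^*)^2\rangle .\tag{9}$$

*(c) Modulo $2\pi$, $\mathbf F^*$ vanishes exactly at $(0,0)$ and $(\pi,\pi)$. The component $\psi^*_0$ vanishes exactly at $(\pi,0)$ and $(0,\pi)$, with windings $-1$ and $+1$. The lines $x=\pm y$ modulo $2\pi$ divide the plane into squares. Those centered at $(\pi,0)$ have $Q=-\frac12$, and those centered at $(0,\pi)$ have $Q=+\frac12$.*

In this regime the skyrmion-like objects are therefore merons. They occupy the sinks and sources of $\mathbf B$, while the saddles of $\mathbf B$ hold unmagnetized polar cores. The net charge per cell is zero even with SOC.

In the bulk, the four field configurations of Ref. [7] are translates of one another, so Theorem 1 solves all of them.

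| Case | Polar cores | $Q=-\frac12$ | $Q=+\frac12$ |
|---|---|---|---|
| I: sine-sine | $(0,0)$, $(\pi,\pi)$ | $(\pi,0)$ | $(0,\pi)$ |
| II: cosine-cosine | $\pm(\frac\pi2,\frac\pi2)$ | $(\frac\pi2,-\frac\pi2)$ | $(-\frac\pi2,\frac\pi2)$ |
| III: sine-cosine | $(0,-\frac\pi2)$, $(\pi,\frac\pi2)$ | $(\pi,-\frac\pi2)$ | $(0,\frac\pi2)$ |
| IV: cosine-sine | $(-\frac\pi2,0)$, $(\frac\pi2,\pi)$ | $(\frac\pi2,0)$ | $(-\frac\pi2,\pi)$ |

These positions agree with the patterns described in Ref. [7] for a small trap:

- **Case I.** Negative charges lie on the $x$ axis and positive charges on the $y$ axis.
- **Case II.** The $m_F=0$ component has opposite vortices on one diagonal and density peaks on the other.
- **Case III.** An $m_F=0$ peak has anti-vortices beside it along $x$ and a vortex along $y$.
- **Case IV.** The $m_F=0$ vortices line up along $y$, with an anti-vortex displaced along $x$.

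Reference [7] noted that Cases III and IV are not simple transposes. They become exact transposes once $m_F=\pm1$ are exchanged. This follows from the reflection $\sigma_d$ of Appendix A and holds for all parameters, also in a circular trap.

### C. Harmonic trap and finite field

Take $V=g_0r^2/R^2$, with Thomas-Fermi profile $n_{\rm TF}=(1-r^2/R^2)_+$ and $N=\int n_{\rm TF}$. Densities are now measured in units of the central density, at which $g_0$ and $g_2$ are evaluated.

**Corollary.** *Let $\gamma=\frac12$, $|g_2|\le g_0/2$, $R\ge2$, and let $B_0$ be small. Every trapped ground state obeys*

$$\frac1N\int\frac{|\mathbf F-n\mathbf F^\circ|^2}{n}\,d\mathbf r\le C(g_0)\Big(B_0+\frac{|g_2|}{B_0}+\frac1{B_0R}\Big).\tag{10}$$

We have not computed $B_*$. The next bulk bound needs no smallness assumption. It concerns the staggered magnetization $\Lambda=\langle(\cos x-\cos y)F_z\rangle$, which equals $\frac12$ for (7).

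**Proposition.** *Let $\gamma=\frac12$, $-g_0<g_2\le0$ and $0<\tau\le1$. Every ground state of (2) satisfies*

$$2\tau B_0\Lambda\ge B_0-4\tau^2B_0^2-\sqrt2(1-\tau)B_0-\frac{|g_2|}{8}-\frac{\big[2\sqrt5\,\tau^2B_0^2+(1-\tau)B_0\big]^2}{2(g_0-|g_2|)} .\tag{11}$$

With $\tau=1$, the lower bound on $\Lambda$ tends to $\frac12$ as $B_0$ and $g_2/B_0$ tend to zero.

The parameters of Ref. [7] are $B_0=\frac14$, with central Thomas-Fermi values $g_0\approx12.6$ and $g_2\approx-0.058$. For these values, $\tau=\frac23$ gives $\Lambda>0.03$. The bound is crude, but it proves that the purely in-plane field produces out-of-plane order with the sign pattern of (7).

### D. Varying the spin-orbit coupling

For $\gamma>1/(2\sqrt2)$, define $\theta\in(0,\frac\pi2)$ by $\cos\theta=1/(2\sqrt2\gamma)$, and take $u$ from Sec. III A. Set $\omega=\sin\theta/\sqrt2$ if $\gamma\ne\frac12$, and $\omega=1$ if $\gamma=\frac12$.

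**Theorem 2.** *Fix such a $\gamma$, $g_0>0$ and $\beta\in\mathbb R$. Put $g_2=\beta B_0$, and let $B_0\to0$ with $B_0\ell\to\infty$. Then*

$$\frac{\min\mathcal E}{B_0}\longrightarrow\min\Big\{\frac\beta2,\ \min_{0\le t\le1}\Big(\frac{\beta ut^2}{2}-\omega t\Big)\Big\}.\tag{12}$$

*If $\beta<-2\omega/(1-u)$, ground states are locally plane waves, with $\mathbf F$ a constant in-plane unit vector.*

*If $\beta>-2\omega/(1-u)$, they are locally the meron crystal*

$$\mathbf F=t\big(-\sin\theta\sin x,\ \cos\theta\sin Y,\ \sin\theta\cos\theta\,(\cos x-\cos Y)\big),\qquad Y=y\tan\theta+Y_0,\tag{13}$$

*or its image under $\sigma_d$. Here $t=1$ for $\beta\le\omega/u$, and $t=\omega/(\beta u)$ otherwise. The phase $Y_0$ is free for $\gamma\neq\frac12$, and $Y_0=0$ for $\gamma=\frac12$.*

"Locally" has the following meaning. Fix a radius and a tolerance, and consider the discs of that radius centered on $2\pi\mathbb Z^2$. The fraction of discs on which $\mathbf F$ is within the tolerance, in $L^2$, of one of the stated textures tends to one.

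A ferromagnetic gas thus has a first-order transition at the leading-order threshold

$$B_c=\frac{1-u}{2\omega}|g_2|,\qquad B_c=\frac{|g_2|}{8}\ \text{ at }\gamma=\tfrac12 .$$

Away from resonance the crystal locks to the field along one axis only. Its period along the other axis is $2\pi/\sqrt{8\gamma^2-1}$. The merons of (13) therefore have areal density $\sqrt{8\gamma^2-1}/(2\pi^2)$, which quantifies the growth with $\gamma$ reported in Ref. [7].

For $0<\gamma\le1/(2\sqrt2)$, the same proof gives the limit $\min\{0,\beta/2\}$. The field then has no effect on the energy at first order.

## IV. Conclusion

At weak field, the crossed sinusoidal field Bragg-couples four points of the Rashba ring in a way that leaves the density uniform. Near $\gamma=\frac12$ the resulting meron crystal is the unique ground state in any commensurate box, and its charges are exactly half-integer. For every other $\gamma>1/(2\sqrt2)$, a crystal locked along one axis appears above an explicit threshold.

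All results are within mean-field theory. Uniqueness at $B_0=\frac14$ remains open, since only (11) is known to apply there. At resonance and for $\frac18|g_2|<B_0\le\frac54|g_2|$ in a ferromagnet, we have proved local crystalline order but not exact periodicity. The case without SOC requires a second-order analysis and is not treated here.

## Appendix A: Proof of Theorem 1

Put $\Delta=\kappa-\kappa_0$, so that $2\Delta^2=(2\gamma-1)^2$. By (8), $\Delta^2$ and $g_2$ are $O(B_0)$. Constants below depend only on $g_0$ and $\delta$.

### 1. Construction of $\psi^*$

Let reflections act on both $\mathbf r$ and $\psi_\perp$. The energy has the following symmetries:

- $\sigma_x$ and $\sigma_y$: the reflections $x\to-x$ and $y\to-y$, each followed by complex conjugation;
- $\sigma_d$: the reflection $x\leftrightarrow y$;
- $\sigma_t$: the map $\psi(\mathbf r)\mapsto i\bar\psi(\mathbf r+(\pi,\pi))$.

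Let $\mathcal X$ be the real space of $H^4$ spinors that are $2\pi$-antiperiodic in $x$ and $y$ and fixed by all four maps.

At $\kappa=\kappa_0$, the antiperiodic kernel $\mathcal R$ of $K$ consists of the spinors $(\sqrt2\nabla\phi,\phi)$, where $\phi$ is a combination of $e^{i(\pm x\pm y)/2}$. Invariance under $\sigma_x$ and $\sigma_y$ leaves

$$\phi=A\cos\tfrac x2\cos\tfrac y2+iA'\sin\tfrac x2\sin\tfrac y2,\qquad A,A'\in\mathbb R .$$

Invariance under $\sigma_t$ forces $A=A'$. Hence $\mathcal X\cap\mathcal R=\mathbb R\psi^\circ$.

We solve

$$L\psi^*=0,\qquad L=K+\mathbf B\cdot\mathbf f+g_0(n^*-1)+g_2\mathbf F^*\cdot\mathbf f-\nu .$$

Take $\psi^*$ to be the normalization of $\psi^\circ+w$, with $w\perp\psi^\circ$ in $\mathcal X$. Fix $\nu$ by $\langle\psi^{*\dagger}L\psi^*\rangle=0$. It then suffices to solve the equation projected on $\psi^{\circ\perp}$.

At $\Delta=B_0=g_2=0$, the linearization has quadratic form

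$$\langle w^\dagger Kw\rangle+2g_0\langle(\mathrm{Re}\,\psi^{\circ\dagger}w)^2\rangle .$$

It is elliptic and positive definite, so the implicit function theorem applies. Since $K\psi^\circ=\frac12\Delta^2\psi^\circ$, the solution is $w=0$ for every small $\Delta$ when $B_0=g_2=0$. Therefore $w=O(B_0)$ in $H^4\subset C^2$.

Using $\langle\mathbf B\cdot\mathbf F^\circ\rangle=-B_0$ and $\langle|\mathbf F^\circ|^2\rangle=\frac34$, we obtain (a) and

$$\nu=\tfrac12\Delta^2-G+O(B_0^2),\qquad G=B_0-\tfrac34g_2 .$$

### 2. An operator inequality

Define

$$\Pi=1-\frac{\psi^*\psi^{*\dagger}}{n^*},\qquad \lambda=2\max\{-g_2,0\}+\frac{\delta B_0}{2},\qquad \Gamma=G-\lambda .$$

Here $\Pi$ is a pointwise projector. Condition (8) gives $2\Delta^2+\delta B_0/2\le\Gamma\le B_0$.

**Lemma 2.** *For small $B_0$, the operator $\mathcal M=L-\lambda\Pi$ is nonnegative on $\mathbb R^2$ and on every box. On a box, its kernel is $\mathbb C\psi^*$.*

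*Proof.* Write $\mathcal M=K-\frac12\Delta^2+B_0W$, where $W(\mathbf r)$ is a uniformly bounded, $2\pi$-periodic Hermitian matrix. Clearly $\mathcal M\psi^*=0$. We treat each Bloch sector separately. Its momenta are $(\mathbb Z+\frac12)^2+\xi$, with $\xi\in[-\frac12,\frac12]^2$.

*(i) Compression to $\mathcal R$.* An orthonormal basis of $\mathcal R$ is $\mathbf d_{\mathbf k,\alpha}$, $\mathbf d_{\mathbf k',\alpha'}$, with $\mathbf k,\mathbf k'=(\frac12,\pm\frac12)$ and $\alpha,\alpha'\in\{0,\frac\pi2\}$. Between real vectors, the matrix element of $\mathbf A\cdot\mathbf f$ is $-i\langle\mathbf A\cdot(\mathbf d\times\mathbf d')\rangle$. Equation (5) gives

$$\langle\mathbf B\cdot(\mathbf d\times\mathbf d')\rangle=-B_0\cos\alpha\cos\alpha',\qquad \langle\mathbf F^\circ\cdot(\mathbf d\times\mathbf d')\rangle=\tfrac34\cos\alpha\cos\alpha' .$$

Elements between vectors with the same $\mathbf k$ vanish, because $\mathbf B$ and $\mathbf F^\circ$ have zero mean. Thus $\mathbf B\cdot\mathbf f+g_2\mathbf F^\circ\cdot\mathbf f$ compresses to $GT$, where $T$ has eigenvalues $-1,0,0,1$ and $T\psi^\circ=-\psi^\circ$.

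The potential $n^*-1$ compresses to zero. Indeed, it has zero mean, and by $\sigma_t$ it has no harmonics $(\pm1,0)$ or $(0,\pm1)$. Its harmonics $(\pm1,\pm1)$ connect antipodal momenta, for which $\zeta_{\mathbf k}^\dagger\zeta_{-\mathbf k}=0$.

Finally, $\Pi=\Pi^\circ+O(B_0)$, with $\Pi^\circ=1-\psi^\circ\psi^{\circ\dagger}$. By Cauchy-Schwarz, $\Pi^\circ$ compresses to at most $1-P^\circ$, where $P^\circ$ is the rank-one projector onto $\psi^\circ$. Since $1+T\ge1-P^\circ$, we have

$$B_0W|_{\mathcal R}\ge\Gamma(1-P^\circ)-O(B_0^2).\tag{A1}$$

*(ii) Sectors $|\xi|\le\xi_0$, with $\xi_0$ small and fixed.* There are four low modes, at momenta $\mathbf k_j+\xi$, where $\mathbf k_j$ are the zone corners. On their complement, $\mathcal M\ge c>0$. The sign and kernel of $\mathcal M$ are therefore determined by the $4\times4$ Schur complement

$$S(\xi)=\mathrm{diag}\,\epsilon(z_j)+B_0\Sigma(\xi),\qquad \epsilon(z)=\tfrac12z^2-\Delta z,\qquad z_j=|\mathbf k_j+\xi|-\kappa_0 .$$

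The matrix $\Sigma$ is the compression of $W$ plus $O(B_0)$. Its first two $\xi$-derivatives are uniformly bounded, because the low modes are smooth in $\xi$ and the complementary block has a uniformly bounded inverse.

Let $a^\circ$ be the coefficient vector of $\psi^\circ$. Its four entries have modulus $\frac12$. The low part of $\psi^*$ lies in $\mathcal X\cap\mathcal R$, so $\Sigma(0)a^\circ=0$. The rotation $\sigma_x\sigma_y$ makes $a^{\circ\dagger}\Sigma(\xi)a^\circ$ even in $\xi$.

For $a=Aa^\circ+w$ with $w\perp a^\circ$, Taylor's theorem now gives

$$a^\dagger[\Sigma(\xi)-\Sigma(0)]a\ge-C\big(|\xi|^2|A|^2+|\xi||A||w|+|\xi||w|^2\big).$$

Combining this with (A1), for small $\xi_0$ and $B_0$,

$$S(\xi)\ge\mathrm{diag}\big(\epsilon(z_j)+\Gamma'\big)-\big(\Gamma'+CB_0|\xi|^2\big)a^\circ a^{\circ\dagger},\qquad \Gamma'=\Gamma-\frac{\delta B_0}{4}\ge2\Delta^2+\frac{\delta B_0}{4}.$$

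In particular, $S(0)\ge0$, with kernel $\mathbb Ca^\circ$.

For $\xi\neq0$, the right side is a rank-one perturbation of a positive diagonal matrix. It is positive definite provided that

$$\sum_jZ(z_j)>C_1|\xi|^2,\qquad Z=\frac{\epsilon}{\epsilon+\Gamma'},\tag{A2}$$

where $C_1$ does not depend on $\xi_0$ or $B_0$. We have $Z\ge-\frac13$, $|Z'|\le C/\sqrt{B_0}$, and

$$Z(z)+Z(-z)=\frac{z^2(\Gamma'-2\Delta^2+z^2/2)}{(\Gamma'+z^2/2)^2-\Delta^2z^2}\ge\frac{cz^2}{B_0+z^2}.$$

Also $z_j=\hat{\mathbf k}_j\cdot\xi+O(|\xi|^2)$, and the $\hat{\mathbf k}_j$ form two orthogonal antipodal pairs. Hence

$$\sum_jZ(z_j)\ge|\xi|^2\Big[\frac{c}{B_0+|\xi|^2}-\frac{C}{\sqrt{B_0}}\Big].$$

This proves (A2) for $0<|\xi|\le B_0^{1/3}$.

For $B_0^{1/3}\le|\xi|\le\xi_0$, two of the $z_j$ satisfy $|z_j|\ge|\xi|/2\gg\sqrt{B_0}$. The sum is then at least $2-\frac23-o(1)>1$. So (A2) holds if we choose $C_1\xi_0^2<1$.

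*(iii) Sectors $|\xi|\ge\xi_0$.* Two points of the circle $|\mathbf k|=\kappa_0$ differ by a nonzero integer vector only if both are zone corners. By compactness, each remaining sector has at most one low mode, and $\mathcal M\ge c(\xi_0)>0$ on its complement.

The functions $\mathbf B$, $\mathbf F^\circ$ and $n^*-1$ have zero mean, and $\Pi\le1$. The scalar Schur complement is therefore at least $\Gamma-\frac12\Delta^2-O(B_0^2)>0$. ∎

### 3. Global minimality

Write $\delta n=n-n^*$, $\delta\mathbf F=\mathbf F-\mathbf F^*$ and $P=\psi^\dagger\Pi\psi$. Expanding the squares in (2) gives the exact identity

$$\mathcal E[\psi]-\mathcal E[\psi^*]=\langle\psi^\dagger\mathcal M\psi\rangle+\lambda\langle P\rangle+\frac{g_0}{2}\langle\delta n^2\rangle+\frac{g_2}{2}\langle|\delta\mathbf F|^2\rangle .\tag{A3}$$

The pointwise projectors onto $\psi$ and $\psi^*$ differ in trace norm by $2\sqrt{P/n}$. Every spin component has operator norm one, so

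$$|\mathbf F/n-\mathbf F^*/n^*|\le2\sqrt{P/n},\qquad |\delta\mathbf F|\le2\sqrt{nP}+|\delta n| .\tag{A4}$$

Fix $\eta>0$ and take $B_0$ so small that $n^*\le1+\eta/2$. Where $n\le1+\eta$, we have $nP\le(1+\eta)P$. Elsewhere, $nP\le n^2\le C_\eta\,\delta n^2$. For small $\eta$ it follows that

$$|\delta\mathbf F|^2\le(4+\delta/2)P+C\,\delta n^2 .$$

Insert the resulting lower bound on $P$ into (A3). Since $-g_2\le B_0$, the coefficient of $\langle|\delta\mathbf F|^2\rangle$ is at least $\delta B_0/20$. The coefficient of $\langle\delta n^2\rangle$ is at least $g_0/2-CB_0\ge g_0/4$.

This proves (9), with the additional term $\langle\psi^\dagger\mathcal M\psi\rangle$ on its right side. Lemma 2 then gives uniqueness.

### 4. Defects and charges

Under $\sigma_x\sigma_y$, $\psi^*_\perp$ is odd and $\psi^*_z$ is even in $\mathbf r$. Hence $\mathbf F^*(0)=0$ and $F_z^*=O(r^2)$. The same holds at $(\pi,\pi)$ by $\sigma_t$. Evenness and antiperiodicity give $\psi_z^*=0$ at $(\pi,0)$ and $(0,\pi)$.

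These points are the only zeros of $\mathbf F^\circ$ and $\varphi$, respectively, and they are nondegenerate. The $C^2$ estimate excludes further zeros and preserves the windings, which can be read from (6).

The symmetries $\sigma_d$ and $\sigma_x$ force $F_z^*=0$ on the lines $x=\pm y$ modulo $2\pi$. Consider the square $|x-\pi|+|y|<\pi$, with discs of radius $\varepsilon$ removed at its corners. There $\mathbf s$ avoids $+\hat z$. This follows from (7) away from the corners, and from $s_z=O(r)$ near them.

If $\vartheta$ is the azimuth of $\mathbf s$, Stokes' theorem gives

$$Q=-\frac1{4\pi}\oint(1+s_z)\,d\vartheta .$$

On the edges $s_z=0$, and on the small arcs $s_z=O(\varepsilon)$. The winding of $\vartheta$ is $+1$, as it is for (7). Letting $\varepsilon\to0$ yields $Q=-\frac12$. The symmetry $\sigma_t$ reverses $\mathbf s$ and gives $Q=+\frac12$ on the other sublattice. ∎

## Appendix B: Trap and finite-field bounds

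*Proof of the Corollary.* Sections 1 and 2 of Appendix A remain valid for $g_0=g_2=0$. With $\delta=\frac12$ they give

$$K+\mathbf B\cdot\mathbf f\ge-B_0+\tfrac14B_0\Pi^\circ-CB_0^2 .$$

Let $E_{\rm TF}$ be the value of $\int(Vn+\frac12g_0n^2)$ at $n_{\rm TF}$. At fixed $N$, this integral is at least $E_{\rm TF}+\frac12g_0\int(n-n_{\rm TF})^2$. The spin energy is at least $-|g_2|\int(n-n_{\rm TF})^2-|g_2|N$. Therefore

$$E\ge E_{\rm TF}-B_0N+\frac{B_0}{4}\int\psi^\dagger\Pi^\circ\psi-CN(B_0^2+|g_2|).$$

As a trial state take $\rho\psi^\circ$, where $\rho$ is $\sqrt{n_{\rm TF}}$ cut off over a unit layer at the edge and renormalized. Its $K$-energy is $\frac12\int|\nabla\rho|^2=O(\ln R)$. One integration by parts shows that its Zeeman energy is $-B_0N+O(B_0R)$. Hence

$$\min E\le E_{\rm TF}-B_0N+CN(|g_2|+1/R).$$

Comparing the two bounds, and using $|\mathbf F-n\mathbf F^\circ|^2\le4n\,\psi^\dagger\Pi^\circ\psi$ as in (A4), proves (10). ∎

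*Proof of the Proposition.* Differentiating $\mathbf F=\mathrm{Im}(\bar\psi\times\psi)$ gives

$$\nabla\cdot\mathbf F+2\kappa F_z=2\,\mathrm{Im}\big(\bar D_4\psi_z+\bar\psi_yD_1-\bar\psi_xD_2\big).\tag{B1}$$

For $D=0$, this is analogous to the spin-momentum relation for evanescent waves used in Ref. [9]. In general, the right side is at most $2\sqrt n\,|D|$ in modulus.

Put $\chi=\cos x-\cos y$, so that $\mathbf B=-\sqrt2B_0\nabla\chi$. Integration by parts gives

$$\langle\mathbf B\cdot\mathbf F\rangle\ge-2B_0\Lambda-2\sqrt2B_0\langle|\chi|\sqrt n\,|D|\rangle .$$

Apply this to a fraction $\tau$ of the Zeeman energy, and use $\mathbf B\cdot\mathbf F\ge-|\mathbf B|n$ for the rest. Completing the square with (3), and then in $n-1$, yields

$$\mathcal E\ge-2\tau B_0\Lambda-\langle U\rangle-\frac{|g_2|}2-\frac{\mathrm{Var}\,U}{2(g_0-|g_2|)},\qquad U=4\tau^2B_0^2\chi^2+(1-\tau)|\mathbf B| .$$

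We have $\langle\chi^2\rangle=1$, $\mathrm{Var}\,\chi^2=\frac54$ and $\langle|\mathbf B|\rangle\le\sqrt2B_0$. Since $0\le|\mathbf B|\le2B_0$, also $\mathrm{Var}\,|\mathbf B|\le B_0^2$. Comparison with $\mathcal E[\psi^\circ]=-B_0-\frac38|g_2|$ gives (11). ∎

## Appendix C: Proofs of Lemma 1 and Theorem 2

*Proof of Lemma 1.* The first step adapts an argument for flat minimal surfaces in spheres due to Kenmotsu and Bryant [10].

Regard $\psi$ as a unit vector $\Phi\in\mathbb R^6$, and put $\partial=(\partial_x-i\partial_y)/2$. The condition $D=0$ gives $4\partial\bar\partial\Phi=-\kappa^2\Phi$, so all derivatives of $\Phi$ are bounded.

We claim that all bilinear products $\partial^a\Phi\cdot\partial^b\Phi$ are constant. Suppose this holds for $a+b\le2m-2$, as it does for $m=1$. Differentiation shows that all products of order $2m-1$ equal

$$\pm\partial^m\Phi\cdot\partial^{m-1}\Phi=\pm\tfrac12\partial(\partial^{m-1}\Phi)^2=0 .$$

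Differentiating again, all products of order $2m$ equal $\pm(\partial^m\Phi)^2$. This function is bounded, and

$$\bar\partial(\partial^m\Phi)^2=-\tfrac12\kappa^2\,\partial^{m-1}\Phi\cdot\partial^m\Phi=0 .$$

By Liouville's theorem it is constant, which proves the claim.

Induction on $b$ now gives

$$\partial^a\Phi\cdot\bar\partial^b\Phi=\tfrac14\kappa^2\,\partial^{a-1}\Phi\cdot\bar\partial^{b-1}\Phi\qquad(a,b\ge1),$$

so these products are constant too. The Hermitian Gram matrix of the seven vectors $\Phi,\dots,\partial^6\Phi\in\mathbb C^6$ is therefore constant and singular. Thus a nonzero polynomial in $\partial$ annihilates $\Phi$, and its Fourier support is finite. Since $\Phi$ is bounded and $D=0$,

$$\psi=\sum_{|\mathbf k|=\kappa}a_{\mathbf k}e^{i\mathbf k\cdot\mathbf r}\zeta_{\mathbf k},$$

with finitely many terms.

If only one pair $\pm\mathbf k$ occurs, $\psi$ is a complex combination of $\mathbf d_{\mathbf k,0}$ and $\mathbf d_{\mathbf k,\pi/2}$. Passing to the principal axes of the coefficient vector gives (4).

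Otherwise, take occupied momenta $\mathbf k'\ne\pm\mathbf k$. The chord $\mathbf k-\mathbf k'$ arises only from the pairs $(\mathbf k,\mathbf k')$ and $(-\mathbf k',-\mathbf k)$. Both have spinor overlap $(1+\hat{\mathbf k}\cdot\hat{\mathbf k}')/2\ne0$. Uniform density therefore requires

$$a_{\mathbf k}\bar a_{\mathbf k'}+a_{-\mathbf k'}\bar a_{-\mathbf k}=0 .$$

So $-\mathbf k$ and $-\mathbf k'$ are occupied, and the ratios $r_{\mathbf k}=a_{-\mathbf k}/\bar a_{\mathbf k}$ obey $r_{\mathbf k'}\bar r_{\mathbf k}=-1$.

The same relation holds for $-\mathbf k'$, and $r_{-\mathbf k'}=1/\bar r_{\mathbf k'}$. Hence $|r_{\mathbf k'}|=1$ and $r_{\mathbf k'}=-r_{\mathbf k}$. Three distinct axes cannot satisfy this pairwise.

Choose the global phase so that $r_{\mathbf k}=1$. The $\pm\mathbf k$ part of $\psi$ is then real and the $\pm\mathbf k'$ part is imaginary, which is (4). ∎

*Proof of Theorem 2.* For a state (4), let $h$ be the mean of $\mathbf B\cdot\mathbf F/B_0+\frac12\beta|\mathbf F|^2$ over the plane. We may take $t\ge0$, since the shift $\alpha'\to\alpha'+\pi$ reverses $\mathbf d'$. There are three kinds of states.

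1. Single-axis states have $h=\frac12\beta|\mathbf F|^2$, with constant $|\mathbf F|\le1$.
2. Two-axis states that do not couple to the field have $h\ge\min\{0,\frac38\beta\}$.
3. The remaining states have $\mathbf k+\mathbf k'=\hat x$, up to relabeling and $\sigma_d$. This fixes $2\kappa\cos\theta=1$.

For the third kind, write $X_0,Y_0=\alpha\pm\alpha'$. Equation (5) gives

$$h=\frac{\beta ut^2}{2}-t\times\begin{cases}\sin\theta\cos X_0/\sqrt2,&\gamma\ne\frac12,\\[2pt](\cos X_0+\cos Y_0)/2,&\gamma=\frac12.\end{cases}$$

Thus $\min h$ is the right side of (12), and the minimizers are those stated in the theorem.

For the upper bound, cut off a minimizer of $h$ within unit distance of the box boundary and renormalize. This gives

$$\min\mathcal E\le B_0\min h+O(1/\ell).$$

For the lower bound we average over translations, in the manner of Ref. [11]. By the upper bound, ground states satisfy

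$$\langle|D|^2\rangle+\langle(n-1)^2\rangle=O(B_0),$$

and hence $\langle|\nabla\psi|^2\rangle\le C$.

Translate each ground state by a uniformly random vector of $2\pi\mathbb Z^2$ modulo the box. By Rellich's theorem, the resulting probability laws are tight in $L^4_{\rm loc}$. Any subsequential limit is invariant under $2\pi\mathbb Z^2$ and is supported on fields with $D=0$ and $n=1$. By Lemma 1, these fields have the form (4).

Let $h_1$ be the average of $\mathbf B\cdot\mathbf F/B_0+\frac12\beta|\mathbf F|^2$ over one cell. It is continuous on $L^4_{\rm loc}$. It is uniformly integrable, because $|\mathbf F|\le n$ and $\langle(n-1)^2\rangle\to0$. Since $\mathcal E/B_0\ge\mathbb E\,h_1$, we obtain along the subsequence

$$\liminf\frac{\mathcal E}{B_0}\ge\mathbb E_{\rm lim}\,h_1=\mathbb E_{\rm lim}\,h\ge\min h .$$

The equality follows from translation invariance and bounded convergence. This proves (12).

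It also shows that every limit law is concentrated on minimizers of $h$. Every open neighborhood of that set therefore has probability tending to one, which is the local statement of the theorem. ∎
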